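\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}_\sigma^F}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathscr{C}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Dynamical}{Dynamical results}
\newtheorem*{Statistical}{Statistical results}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Unique ergodicity of multiscale substitution tilings]{A short proof of unique ergodicity for multiscale substitution tilings}
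\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smilansky and Solomon proved that the tiling dynamical system of an irreducible incommensurable multiscale substitution scheme is uniquely ergodic. We give a short, elementary and self-contained proof. Substitution only adds boundary to a patch, so the averages of a monotone test function cannot drop quickly under inflation. A maximum principle then forces these averages to converge. The proof needs no path counting asymptotics, patch frequencies, stationary tilings or minimality. The same principle also yields the explicit density formulas.
\end{abstract}

\maketitle
\subsection*{Mathematics Subject Classification (2020)} 52C23, 37B52 (Primary) 37A25, 60K05 (Secondary)

\section{Introduction}\label{sec:intro}

A multiscale substitution scheme cuts each of finitely many prototiles into smaller copies of the prototiles, which need not be scaled by the same factor. Smilansky and Solomon \cite{SS} associate with such a scheme $\sigma$ a space $\X$ of tilings of $\R^d$: inflate a prototile, substitute until no tile has volume larger than $1$, and take limits of the resulting patches. When the scheme is incommensurable, tiles occur in infinitely many sizes, and Perron--Frobenius theory no longer gives the statistics of patches. Nevertheless, they show that $\X$ carries exactly one translation invariant probability measure \cite[Theorem 10.1]{SS}.

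Their proof has several stages. Tiles are counted with the Wiener--Ikehara theorem and the analysis of poles in \cite{KSS}. Stationary tilings and minimality provide supertiles, which are used to obtain uniform frequencies for patches counted together with their dilations. Finally, following the framework of Lee and Solomyak \cite{LS}, these frequencies are summed over cylinder sets by Riemann--Stieltjes integration. It is natural to ask whether ergodic averages can be treated directly, with no counting at all.

We show that they can, and first describe the argument informally. Average a test function over a large generating patch. Up to a boundary error, the result is a convex combination of the averages over the pieces of any coarse subdivision. If the average is nearly as large as possible, then so are the averages over the pieces. By incommensurability, the logarithmic sizes of the pieces fill a long interval almost densely. If we can pass to the sizes in between, we are done, because every larger patch can be cut into pieces with sizes in that interval.

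The obstacle is that a patch jumps, under inflation, whenever a tile is substituted, and many tiles may be substituted at once. But a jump only adds to the union of the tile boundaries. If the test function is increasing with respect to inclusion, then its average can only jump upward, and this one-sided control is all that the argument needs. By the Stone--Weierstrass theorem, increasing test functions determine a measure.

The definitions are collected in \S\ref{sec:schemes} and the maximum principle is proved in \S\ref{sec:principle}. For every irreducible incommensurable scheme we then obtain the following.

\begin{Dynamical}
The system $(\X,\R^d)$ is uniquely ergodic, \S\ref{sec:UE}. It is also minimal, \S\ref{sec:further}.
\end{Dynamical}

\begin{Statistical}
Tiles of a given type with scale in a given interval have an explicit asymptotic density, \S\ref{sec:further}.
\end{Statistical}

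All of these statements are due to \cite{SS}. The contribution here is the proof of unique ergodicity, which ends in \S\ref{sec:UE} and uses no result of \cite{SS} or of renewal theory. Its outside ingredients are the compactness of the space of closed subsets of $\R^d$, the density of irrational rotations, the Stone--Weierstrass theorem and basic measure theory.

Special cases were studied before \cite{SS}. Sadun computed tile statistics for the generalized pinwheel tilings \cite{Sadun}, and Frank and Sadun proved unique ergodicity for a one dimensional example \cite[\S A.5]{FS}. Also in dimension one, Kamae \cite{Kamae} used weighted substitutions to construct strictly ergodic systems on which dilations act continuously. The renewal theorem is a known tool for the related Kakutani partitions, see e.g.\ \cite{PS}.

The ideas that we combine are classical. Following a sequence along which the limit superior is attained is the method of Erd\H{o}s, Feller and Pollard \cite{EFP} for the renewal theorem, see also \cite[Chapter XI]{Feller}. Our one-sided hypothesis is a form of the slow decrease condition of Tauberian theory \cite[Chapter VI]{Hardy}. Deducing unique ergodicity from the convergence of almost additive averages is standard in aperiodic order, see e.g.\ \cite{DL,FR}. Our test functions are continuous versions of the hitting events used in the theory of random closed sets \cite{Matheron}. The point we add is that on multiscale patches these functions satisfy the Tauberian condition automatically.

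\section{Substitution schemes and the tiling space}\label{sec:schemes}

We recall the setting of \cite{SS}, in notation that treats tiles of all sizes alike.

\subsection{Tiles and subdivisions}
The \emph{prototiles} $T_1,\ldots,T_n\subset\R^d$ are bounded measurable sets of volume $1$ whose boundaries have measure zero. A \emph{tile} of \emph{type} $j$ and \emph{order} $t\in\R$ is a set $S=v+e^tT_j$ with $v\in\R^d$, carrying the label $j$. We write $\ord S=t$, so that $\vol S=e^{dt}$, and call $e^t$ the \emph{scale} of $S$.

\begin{definition}
A \emph{multiscale substitution scheme} $\sigma$ expresses each prototile as a finite union of tiles of negative order with pairwise disjoint interiors, called its \emph{children}.
\end{definition}

The children of any other tile are defined by translating and dilating. The \emph{descendants} of $S$ are $S$ itself, its children, their children, and so on. To \emph{substitute} a tile is to replace it by its children, and a \emph{subdivision} of $S$ is a collection obtained from $\{S\}$ by finitely many substitutions. The tiles of a subdivision cover $S$ and have disjoint interiors, so they overlap in measure zero.

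Let $-L$ be the least order of a child of a prototile. Denote by $\PP_s(S)$ the subdivision obtained by substituting tiles of order larger than $s$ until none remain. Then
\begin{equation}\label{eq:window}
\ord S\ge s\quad\Longrightarrow\quad s-L<\ord T\le s\quad\text{for all }T\in\PP_s(S).
\end{equation}
The generating patch $F_t(T_i)$ of \cite{SS} is $\PP_0(e^tT_i)$.

\subsection{The associated graph}
The graph $G_\sigma$ has vertices $1,\ldots,n$, and an edge from $i$ to $j$ of length $\log(1/\alpha)$ for each child of $T_i$ of type $j$ and scale $\alpha$. A directed path of length $\ell$ from $i$ to $j$ thus specifies, in any tile $S$ of type $i$, a descendant of type $j$ and order $\ord S-\ell$. The scheme is \emph{irreducible} if $G_\sigma$ is strongly connected, and \emph{incommensurable} if $G_\sigma$ has two closed paths whose lengths have an irrational ratio.

Throughout, \textbf{$\sigma$ is irreducible and incommensurable}. These assumptions enter the proof of unique ergodicity only through the next lemma, compare \cite[Corollary 3.9]{SS}.

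\begin{lem}\label{lem:paths}
For every $\delta>0$ there is $u_0>0$ such that, for all vertices $i,j$ and all $u\ge u_0$, some path from $i$ to $j$ has length in $[u,u+\delta]$.
\end{lem}

\begin{proof}
It suffices to treat one pair $i,j$. Take closed paths of lengths $a,b$ with $a/b$ irrational, and a path from $i$ to $j$ that visits every vertex, of length $c$. Inserting copies of the closed paths gives paths from $i$ to $j$ of length $c+ma+m'b$ for all integers $m,m'\ge0$. Choose $m_0$ so that $0,a,\ldots,m_0a$ meet every arc of length $\delta$ in $\R/b\Z$. For any $u$ there are then $0\le m\le m_0$ and $m'\in\Z$ with $c+ma+m'b\in[u,u+\delta]$, and $m'\ge0$ once $u\ge c+m_0a$.
\end{proof}

\subsection{The tiling space}
As in \cite{SS}, a patch is identified with the union of the boundaries of its tiles. Accordingly, put
\[
\Lambda(S):=\bigcup_{T\in\PP_0(S)}\partial T .
\]
This is a point in the space $\CC(\R^d)$ of closed subsets of $\R^d$. We give this space the Chabauty--Fell topology, in which two sets are close if, for a small $\eta>0$, the part of each in the open ball $B(0,1/\eta)$ lies within distance $\eta$ of the other. The space $\CC(\R^d)$ is compact and metrizable, and translations act on it continuously, see e.g.\ \cite[Chapter 1]{Matheron}.

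\begin{definition}\label{def:X}
The \emph{multiscale tiling space} $\X$ consists of the limits of translated generating patches whose supports exhaust $\R^d$. That is, it consists of the limits $A=\lim_k\Lambda(S_k)$, where $S_k$ is a tile containing $B(0,k)$.
\end{definition}

This is the space of \cite[Proposition 4.3]{SS}, see also Remark \ref{rem:reading}. It is translation invariant, non-empty by compactness, and closed by a diagonal argument. We need two facts about the sets $\Lambda(S)$.

\begin{lem}\label{lem:geometry}
Let $S$ be a tile.
\begin{enumerate}
\item For every $\delta\ge0$ we have $\Lambda(e^\delta S)\supset e^\delta\Lambda(S)$.
\item If $T$ is a descendant of $S$ of positive order, then $\Lambda(S)\cap\inter T=\Lambda(T)\cap\inter T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The patch $\PP_0(e^\delta S)$ is obtained from $e^\delta\PP_0(S)$ by further substitutions, and the boundary of a tile is covered by the boundaries of its children.

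(2) The patch $\PP_0(S)$ consists of $\PP_0(T)$ and of other tiles, whose interiors miss $\inter T$. Every tile lies in the closure of its interior, since each of its points belongs to arbitrarily small descendants and these have non-empty interior. So the boundaries of the other tiles also miss $\inter T$.
\end{proof}

\section{A maximum principle}\label{sec:principle}

Let $\Phi$ be a bounded real function on the tiles of positive order that depends only on the type and the order. Write $\Phi_j(t):=\Phi(e^tT_j)$.

\begin{prop}\label{prop:principle}
Assume that there are a function $\beta$ with $\lim_{s\to\infty}\beta(s)=0$ and a constant $C\ge0$ with the following properties.
\begin{enumerate}
\item[(A)] If $\PP$ is a subdivision of $S$ into tiles of order at least $s>0$, then
\[
\Bigl|\Phi(S)-\sum_{T\in\PP}\frac{\vol T}{\vol S}\,\Phi(T)\Bigr|\le\beta(s).
\]
\item[(B)] $\Phi(e^\delta S)\ge\Phi(S)-C\delta$ for every tile $S$ of positive order and every $0\le\delta\le1$.
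\end{enumerate}
Then $\Phi(S)$ converges as $\ord S\to\infty$.
\end{prop}

\begin{proof}
Let $M:=\limsup_{\ord S\to\infty}\Phi(S)$. Choose a type $i$ and $t_k\to\infty$ with $\Phi_i(t_k)\to M$. We first show that
\begin{equation}\label{eq:inherit}
\Phi_j(t_k-\ell)\to M\quad\text{whenever there is a path of length $\ell$ from $i$ to $j$.}
\end{equation}
Substituting along the path gives a subdivision of $T_i$ that contains a tile of type $j$ and order $-\ell$. Dilate this subdivision by $e^{t_k}$. By (A), the number $\Phi_i(t_k)$ differs by $o(1)$ from a convex combination, with fixed positive weights, of finitely many terms, one of which is $\Phi_j(t_k-\ell)$. Each term has limit superior at most $M$, and the combination tends to $M$. Hence each term tends to $M$.

Now fix $0<\delta\le1$ and take $u_0$ from Lemma \ref{lem:paths}. Only finitely many paths have length at most $u_0+L+1$. So for all large $k$, the numbers $\Phi_j(t_k-\ell)$ in \eqref{eq:inherit} with $\ell\le u_0+L+1$ all exceed $M-\delta$. Given a type $j$ and $u\in[u_0,u_0+L]$, choose a path from $i$ to $j$ of length $\ell\in[u,u+\delta]$. By (B),
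\[
\Phi_j(t_k-u)\ge\Phi_j(t_k-\ell)-C\delta\ge M-(C+1)\delta .
\]
With $s_k:=t_k-u_0$, this says that $\Phi\ge M-(C+1)\delta$ on all tiles with order in $[s_k-L,s_k]$.

By \eqref{eq:window}, every tile $S$ of order at least $s_k$ has a subdivision into such tiles. Thus (A) gives
\[
\liminf_{\ord S\to\infty}\Phi(S)\ge M-(C+1)\delta-\beta(s_k-L).
\]
Let $k\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Unique ergodicity}\label{sec:UE}

\begin{thm}\label{thm:UE}
For every irreducible incommensurable multiscale substitution scheme $\sigma$ in $\R^d$, there is exactly one translation invariant Borel probability measure on $\X$.
\end{thm}

\subsection{Increasing test functions}
For $y\in\R^d$ and $A\in\CC(\R^d)$ let
\[
g_y(A):=\max\{0,\,1-\dist(y,A)\}.
\]
These functions are continuous on $\CC(\R^d)$, and they separate points because $A=\{y:g_y(A)=1\}$. By the Stone--Weierstrass theorem, the finite products
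\[
f=g_{y_1}\cdots g_{y_m},\qquad m\ge0,
\]
span a dense subspace of the continuous functions on $\CC(\R^d)$.

Fix such a product, and choose $r$ so that $B(0,r)$ contains the unit balls around $y_1,\ldots,y_m$. Then $0\le f\le1$, the value $f(A)$ depends only on $A\cap B(0,r)$, and $f$ is increasing with respect to inclusion. For $0\le\delta\le1$, dilation by $e^\delta$ moves each point of $B(0,r)$ by at most $2r\delta$, so it lowers each factor of $f$ by at most that amount. Hence
\begin{equation}\label{eq:dilate}
f(e^\delta A)\ge f(A)-2mr\delta .
\end{equation}

\subsection{Proof of Theorem \ref{thm:UE}}
An invariant probability measure exists, since $\R^d$ acts continuously on the non-empty compact metrizable space $\X$ (Krylov--Bogolyubov). It remains to show that all such measures give $f$ the same integral. We apply Proposition \ref{prop:principle} to
\[
\Phi(S):=\frac1{\vol S}\int_S f(\Lambda(S)-x)\,dx ,
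\]
which takes values in $[0,1]$ and does not change when $S$ is translated.

To verify (B), change variables, use Lemma \ref{lem:geometry}(1) and the monotonicity of $f$, and then apply \eqref{eq:dilate}:
\begin{align*}
\Phi(e^\delta S)&=\frac1{\vol S}\int_S f\bigl(\Lambda(e^\delta S)-e^\delta x\bigr)\,dx\\
&\ge\frac1{\vol S}\int_S f\bigl(e^\delta(\Lambda(S)-x)\bigr)\,dx\ \ge\ \Phi(S)-2mr\delta .
\end{align*}

To verify (A), put
\[
\beta(s):=\max_j\ \vol\{x\in T_j:\dist(x,\partial T_j)<re^{-s}\}.
\]
This tends to $0$ as $s\to\infty$, because each $\partial T_j$ is closed and has measure zero. Let $T$ be a descendant of $S$ of order at least $s>0$. For all $x\in T$ outside a set of volume at most $\beta(s)\vol T$, the ball $B(x,r)$ lies in $T$. For such $x$ we have $f(\Lambda(S)-x)=f(\Lambda(T)-x)$ by Lemma \ref{lem:geometry}(2). Therefore
\begin{equation}\label{eq:local}
\Bigl|\frac1{\vol T}\int_T f(\Lambda(S)-x)\,dx-\Phi(T)\Bigr|\le\beta(s),
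\end{equation}
and averaging over the tiles of a subdivision gives (A). So $\Phi(S)$ tends to a limit $M\in[0,1]$ as $\ord S\to\infty$.

We now pass from tiles to balls. Given $\eta>0$, choose $s>L$ so that $|\Phi(T)-M|+\beta(s-L)\le\eta$ for all tiles $T$ of order at least $s-L$. Let $\Delta$ bound the diameters of the tiles of order at most $s$, and let $B=B(0,R)$ with $R>\Delta$. Suppose that $S\supset B$ is a tile of order at least $s$. By \eqref{eq:window} and \eqref{eq:local}, the average of $f(\Lambda(S)-x)$ over each tile of $\PP_s(S)$ is within $\eta$ of $M$. The tiles of $\PP_s(S)$ contained in $B$ cover $B(0,R-\Delta)$, so they cover all but a fraction $d\Delta/R$ of $B$. Hence, for $A=\Lambda(S)$,
\begin{equation}\label{eq:ball}
\Bigl|\frac1{\vol B}\int_B f(A-x)\,dx-M\Bigr|\le\eta+\frac{d\Delta}{R}.
\end{equation}
By Definition \ref{def:X} and dominated convergence, \eqref{eq:ball} holds for every $A\in\X$. Integrating with respect to an invariant probability measure $\mu$ on $\X$ and using Fubini's theorem, we get
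\[
\Bigl|\int f\,d\mu-M\Bigr|\le\eta+\frac{d\Delta}{R}.
\]
Letting $R\to\infty$ and then $\eta\to0$ gives $\int f\,d\mu=M$, which does not depend on $\mu$. \qed

\begin{remark}\label{rem:reading}
In \cite[Proposition 4.3]{SS} the limit is required to tile $\R^d$, which we have taken to mean that the supports exhaust $\R^d$. The theorem does not depend on this reading. Suppose only that $\Lambda(S_k)\to A$ and that $A$ meets every ball of some radius $\rho$. Then $\ord S_k\to\infty$. For large $k$, every point of $B\setminus S_k$ is within $\rho+1$ of $\Lambda(S_k)$, and hence of the boundary of a tile of $\PP_s(S_k)$. Choose $s$ so large that the $(\rho+1)$-neighborhood of $\partial T$ has volume at most $\eta\vol T$ whenever $\ord T\ge s-L$. Then $B\setminus S_k$ has volume at most $\eta\vol B(0,R+\Delta+\rho+1)$. So \eqref{eq:ball} holds for $A$ with $2\eta+O(1/R)$ on the right, and the conclusion is unchanged.
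\end{remark}

\section{Tile counting formulas and minimality}\label{sec:further}

This section is not needed for Theorem \ref{thm:UE}. It shows that the same tools recover the density formulas and the minimality theorem of \cite{SS}.

\subsection{Tiles of given types and scales}
Write $\varepsilon:h\to j$ for an edge from $h$ to $j$, and $\alpha_\varepsilon$ for the scale of the corresponding child of $T_h$. The matrix $P_{hj}:=\sum_{\varepsilon:h\to j}\alpha_\varepsilon^d$ is stochastic and irreducible. So there is a unique row vector $q$ with
\begin{equation}\label{eq:q}
qP=q,\qquad \sum_{h,j}\ \sum_{\varepsilon:h\to j}q_h\,\alpha_\varepsilon^d\log\frac1{\alpha_\varepsilon}=1 .
\end{equation}

\begin{thm}\label{thm:density}
Let $0\le a<b\le1$. As $\ord S\to\infty$, the number of tiles of type $j$ in $\PP_0(S)$ with scale in $[a,b]$, divided by $\vol S$, tends to
\[
\frac1d\sum_h q_h\sum_{\varepsilon:h\to j}\alpha_\varepsilon^d\bigl(\max\{a,\alpha_\varepsilon\}^{-d}-\max\{b,\alpha_\varepsilon\}^{-d}\bigr).
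\]
\end{thm}

\begin{proof}
Let $N_h(S)$ be the number of descendants of $S$ of type $h$ and positive order, and put $\Phi(S)=N_h(S)/\vol S$. Every substitution increases the number of tiles, so a subdivision $\PP$ is produced by fewer than $\#\PP$ substitutions. Taking $\PP=\PP_0(S)$ shows that $\Phi\le e^{dL}$. For $\PP$ as in (A), it shows that
\[
0\le N_h(S)-\sum_{T\in\PP}N_h(T)\le\#\PP\le e^{-ds}\vol S,
\]
which is (A). Property (B) follows from $N_h(e^\delta S)\ge N_h(S)$ and the bound on $\Phi$. By Proposition \ref{prop:principle}, $\Phi$ has a limit, which we denote by $p_h/d$. Applying this to $c^{-1}S$ for a fixed $c>0$, we obtain
\begin{equation}\label{eq:count}
\#\{\text{descendants of $S$ of type $h$ and scale}>c\}=\bigl(p_hc^{-d}/d+o(1)\bigr)\vol S .
\end{equation}

The tiles of $\PP_0(S)$ that arise from an edge $\varepsilon:h\to j$ and have scale in $(a,b]$ correspond to their parents. These are the descendants of type $h$ with scale in $(\max\{1,a/\alpha_\varepsilon\},\max\{1,b/\alpha_\varepsilon\}]$. So \eqref{eq:count} gives the stated formula for $(a,b]$, with $p$ in place of $q$. The formula is continuous in $a$, so it also holds for $[a,b]$.

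It remains to check that $p$ satisfies \eqref{eq:q}. Counting the descendants of positive order by their parents, \eqref{eq:count} gives $p=pP$. Next, for $\alpha_\varepsilon\le a<b\le1$, the tiles that arise from $\varepsilon$ and have scale in $(a,b]$ have density $p_h\alpha_\varepsilon^d\int_a^bx^{-d-1}dx$. A tile of scale $x$ has volume $x^d$. Cutting $(\alpha_\varepsilon,1]$ into short intervals, we find that the tiles arising from $\varepsilon$ occupy a fraction $p_h\alpha_\varepsilon^d\log(1/\alpha_\varepsilon)+o(1)$ of $S$. These fractions sum to $1$.
\end{proof}

This is \cite[Theorem 7.3]{SS}. Indeed, the adjugate of $I-P$ is a non-zero multiple of the matrix with all rows equal to $q$, so by \eqref{eq:q} the vector $q$ is the common row of the matrix $Q_\sigma$ used there.

\begin{remark}
The labeled tilings of \cite[Remark 4.6]{SS} can be treated in the same way. Along with $\Lambda(S)$, record for each $j$ the closure of the union of the tiles of type $j$ in $\PP_0(S)$. Take limits in $\CC(\R^d)^{n+1}$, and let each factor of $f$ be evaluated on any one of the coordinates. Lemma \ref{lem:geometry}(2) holds in every coordinate, so only (B) needs attention.

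Put $N=\sum_hN_h$. The estimate of the integrand used for (B) remains valid unless $x$ is within $r$ of a tile of $\PP_0(S)$ whose dilation by $e^\delta$ has positive order. There are at most $N(e^\delta S)-N(S)$ such tiles, and the $r$-neighborhood of each has volume at most a constant $K$. Hence $\Phi+KN/\vol$ satisfies (B) with a larger constant, and it also satisfies (A). Since $N/\vol$ converges, so does $\Phi$, and unique ergodicity follows as before.
\end{remark}

\subsection{Minimality}

\begin{thm}\label{thm:minimal}
Every translation orbit in $\X$ is dense.
\end{thm}

\begin{proof}
Let $A=\lim_k\Lambda(S_k)$ and $A'=\lim_m\Lambda(S'_m)$ be as in Definition \ref{def:X}. Fix $k$ with $\ord S_k>0$, and let $\delta>0$ be smaller than every positive order of a descendant of $S_k$. Then $\Lambda(e^{-\eta}S_k)=e^{-\eta}\Lambda(S_k)$ for $0\le\eta\le\delta$. By Lemma \ref{lem:paths}, there is $s$ such that every tile of order larger than $s-L$ has a descendant that is a translate of $e^{-\eta}S_k$ for some such $\eta$.

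For large $m$, apply this to a tile of $\PP_s(S'_m)$ containing the origin. By Lemma \ref{lem:geometry}(2), we get bounded vectors $v_m$ and numbers $\eta_m\in[0,\delta]$ such that $\Lambda(S'_m)-v_m$ agrees with $e^{-\eta_m}\Lambda(S_k)$ on $B(0,e^{-\delta}k)$. Passing to a subsequence, we see that a translate of $A'$ agrees on this ball with $e^{-\eta}\Lambda(S_k)$ for some $\eta\in[0,\delta]$. Letting $\delta\to0$ shows that the orbit closure of $A'$ contains a set that agrees with $\Lambda(S_k)$ on $B(0,k)$. Letting $k\to\infty$ shows that it contains $A$.
\end{proof}

\end{document}
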